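\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ag}{\mathcal A_g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

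\title[A uniform hybrid conjecture]{A uniform form of the hybrid conjecture for curves in $\Ag$ with an elliptic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We consider a curve in $\Ag$ over $\Qb$ which lies in no weakly special subvariety of dimension at most two, and whose family of abelian varieties has a non-constant elliptic factor. We prove that the number of its points in an isogeny class is bounded independently of the class. The bound persists when factors with complex multiplication are allowed to vary. For these curves this gives a form of the hybrid conjecture of Richard and Yafaev which is uniform in the base point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hybrid conjecture of Richard and Yafaev~\cite{RY1} contains the Andr\'e-Oort and Andr\'e-Pink-Zannier conjectures, and plays for Shimura varieties the role of the Mordell-Lang conjecture. They showed that it follows from the Zilber-Pink conjecture, and that it implies the case of hypersurfaces in weakly special subvarieties. They later proved it in abelian type~\cite{RY2}.

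For a curve which is not weakly special, their theorem says that each hybrid orbit meets the curve in a finite set. The bound on this set depends on the base point of the orbit, in particular on its height and its field of definition. In the Mordell-Lang conjecture the corresponding bound is now known to depend on the group only through its rank. We prove a statement of this kind in the moduli space $\Ag$ of principally polarised abelian varieties.

Call two abelian varieties \emph{related} if they have the same simple isogeny factors, ignoring multiplicities and factors with complex multiplication (CM).

\begin{theorem}\label{thm:main}
Let $C\subset\Ag$ be an irreducible curve defined over $\Qb$. Assume that
\begin{enumerate}
\item the abelian variety at the geometric generic point of $C$ has an elliptic isogeny factor with non-constant $j$-invariant;
\item $C$ lies in no weakly special subvariety of dimension at most $2$.
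\end{enumerate}
Then there is a number $c(C)$ such that every set of pairwise related points of $C(\C)$ has at most $c(C)$ elements.
\end{theorem}

Nothing else is assumed about the other factors of the family or their degenerations, and nothing about the points. For example, the number of $\lambda\in\C$ for which the Jacobian of
\begin{equation}\label{eq:example}
y^2=(x^2-1)(x^2-2)(x^2-3)(x^2-\lambda)
\end{equation}
is isogenous to a given abelian threefold is at most an absolute constant.

We do not reach the statement one would expect for all subvarieties (Conjecture~\ref{conj:uniform}), and $c(C)$ is not effective.

\section*{Contents of the article}

In \S\ref{sec:hybrid} we state the uniform conjecture and draw the consequences of Theorem~\ref{thm:main} for hybrid orbits and Hecke orbits. In \S\ref{sec:periods} we prove a functional version of the theorem. In \S\ref{sec:degree} we deduce, by point counting, that a long tuple of related points has degree much smaller than its height.

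The rest of the proof excludes tuples of large height. In \S\ref{sec:cusp} we use the elliptic factor to find a single place at which many of the points are near a cusp. In \S\ref{sec:disc} we prove a counting theorem in small discs, with a constant bound which is the same at all places. In \S\ref{sec:local} we conclude that few related points can be near a cusp. Highly ramified places need a separate argument there. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

In \S\ref{sec:earlier} we discuss earlier work. In \S\ref{sec:ML} we return to the Mordell-Lang conjecture and explain what is left open.

\section{Hybrid isogeny classes and the uniform conjecture}\label{sec:hybrid}

\begin{definition}
For a complex abelian variety $A$, let $S(A)$ be the set of isogeny classes of its simple factors without CM. The \emph{rank} of $A$ is $\#S(A)$. The \emph{hybrid isogeny class} of $A$ in $\Ag$ is
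\[
\Sigma(A)=\{[B]\in\Ag(\C)\mid S(B)\subseteq S(A)\}.
\]
\end{definition}

Thus $A$ and $B$ are related when $S(A)=S(B)$.

\subsubsection*{Remarks}
\begin{enumerate}
\item The set $\Sigma(A)$ contains all special points. It contains every $[B]$ isogenous to $A$, whether or not the isogeny respects polarisations.
\item If $[B]\in\Sigma(A)$, the adjoint Mumford-Tate datum of $B$ is a quotient of that of $A$. So $\Sigma(A)$ lies in the hybrid orbit of $A$ in the sense of~\cite[\S5]{RY1}.
\item The two sets are equal when each simple factor of $A$ without CM has the full group of symplectic similitudes as its Mumford-Tate group. Indeed, by the classification of symplectic representations~\cite[\S1.3]{De1}, a weight one Hodge structure in the hybrid orbit is then a sum of copies of these factors and of a CM Hodge structure. For other $A$ the hybrid orbit can be larger.
\end{enumerate}

\begin{conjecture}[Uniform hybrid conjecture]\label{conj:uniform}
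For a subvariety $V\subseteq\Ag$ and $r\geq0$, there is $c(V,r)$ with the following property. For every $A$ of rank at most $r$, the Zariski closure of $V\cap\Sigma(A)$ is a union of at most $c(V,r)$ weakly special subvarieties.
\end{conjecture}

A set with $r$ elements has at most $(r+1)^g$ subsets with at most $g$ elements. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
Conjecture~\ref{conj:uniform} holds for the curves of Theorem~\ref{thm:main}. More precisely, $\#(C\cap\Sigma(A))\leq c(C)(r+1)^g$ for every $A$ of rank $r$.
\end{corollary}

\begin{corollary}
Let $S$ be a Shimura variety of abelian type. Let $C\subset Y(1)\times S$ be an irreducible curve over $\Qb$ which dominates $Y(1)$ and lies in no weakly special subvariety of dimension at most $2$. Then the number of points of $C$ in a classical Hecke orbit is bounded independently of the orbit.
\end{corollary}

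\begin{proof}
A finite correspondence links a component of $S$ to a variety of Hodge type with the same adjoint datum. Points which are conjugate under the rational points of the adjoint group lie in one geometric Hecke orbit, so they give isogenous abelian varieties (see~\cite[\S3]{RY1}). Apply Theorem~\ref{thm:main} to the image of $C$.
\end{proof}

The Jacobian of \eqref{eq:example} is isogenous to the product of the Jacobians of $y^2=f(x)$ and $y^2=xf(x)$, where $f=(x-1)(x-2)(x-3)(x-\lambda)$. The first is a non-constant elliptic curve. The second has monodromy Zariski dense in $\mathrm{Sp}_4$ (\cite[\S10.1]{KS}). So Theorem~\ref{thm:main} applies.

\section{Periods along the curve}\label{sec:periods}

We may replace $C$ by a finite cover of a dense open subset. We may also multiply the family by its elliptic factor, which increases $g$ by one. We thus reach the following setting, which we keep until \S\ref{sec:proof}.

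The curve $C$ is smooth over a number field $F$. It carries a principally polarised abelian scheme $\cA=\cE\times\cA'$ of relative dimension $g$ with full level $15$ structure, where $\cE$ is elliptic with non-constant invariant $j$. The family is semistable on the smooth completion $\overline C$. We call the poles of $j$ on $\overline C$ the \emph{cusps}. We enlarge $F$ finitely many times without comment.

Write $H(A)$ for the first de Rham homology of $A$ and $\Fil(A)$ for its Hodge subspace. In a flat basis, $\Fil$ defines the period map $U$, with values in the Grassmannian of $g$-planes in $\C^{2g}$. Near a point of $\overline C\setminus C$ with parameter $t$, it is given by polynomials in $\log t$ with holomorphic coefficients. So we can cover $C(\C)$ by finitely many discs and sectors on which a branch of $U$ is definable in $\R_{\rm an,exp}$. Let $\cF$ be their disjoint union.

The smallest weakly special subvariety containing a given subvariety is uniformised by an orbit of its algebraic monodromy group (\cite{An1,Mo}). For $C$, let $G$ be the adjoint connected monodromy group, $X$ this orbit, and $s=\dim X\geq3$. The closure $\widetilde C\subset X$ of the image of the multivalued map $U$ is an irreducible analytic curve. It is stable under monodromy, hence Zariski dense in $X$. Therefore
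\begin{equation}\label{eq:s}
\trdeg_\C\C(U)=s\quad\text{along every non-constant germ in }C(\C).
\end{equation}

We use the Ax-Schanuel theorem~\cite{MPT} in the following form. For a non-constant holomorphic map $P$ from a disc to $\Ag^m$, the coordinates of $P$ and its periods generate a field of transcendence degree at least $1+\dim W$ over $\C$. Here $W$ is the smallest weakly special subvariety containing the image.

\begin{proposition}\label{prop:functional}
For every $k$ there is $m(k)$ with the following property. Let $P_1,\dots,P_m$ be distinct non-constant holomorphic maps from a disc to $C(\C)$. If their periods generate a field of transcendence degree at most $k$ over $\C$, then $m<m(k)$.
\end{proposition}

\begin{proof}
Shrinking the disc, we lift the $P_i$ to $\cF$ and write $U_i$ for their periods. Let $B\subseteq C^m$ be the Zariski closure of the image of $(P_1,\dots,P_m)$. Let $G_B$ be its adjoint connected monodromy group and $X_B$ the corresponding domain. By Ax-Schanuel, $\dim X_B-\dim B<k$.

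Each projection $B\to C$ is dominant. So the $i$-th projection identifies $G$ with the product of a set $T_i$ of $\Q$-simple factors of $G_B$. If $T_i\cap T_j\neq\emptyset$, then $G_B\to G\times G$ is not onto, and $P_j$ is algebraic over $P_i$. Choose a maximal set $I$ of indices whose $T_i$ are disjoint. Then $\dim B\leq\#I$ and $\dim X_B\geq s\,\#I$. Hence $\#I<k$ and $\dim X_B<2k$. Each $\Q$-simple factor contributes to $\dim X_B$, so there are at most $4^k$ possibilities for $T_i$.

It remains to bound the number of $j$ with $T_j=T_i$. For these, $U_j=\gamma U_i$ with $\gamma\in\Aut(X)$, and so $\gamma\widetilde C=\widetilde C$. The Lie algebra of the stabiliser of $\widetilde C$ is normalised by monodromy, so it is an ideal. If it were non-zero, $\widetilde C$ would be a factor of $X$ times a point, against \eqref{eq:s}. So the stabiliser is discrete.

The set of $\gamma$ for which $\gamma U(\cF)\cap U(\cF)$ has real dimension $2$ is definable and lies in this stabiliser. It is therefore finite. Finally, $U_j$ determines $P_j$ up to boundedly many choices.
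\end{proof}

\section{Related points have small degree}\label{sec:degree}

A \emph{related tuple} is a tuple $P=(P_1,\dots,P_m)$ of distinct points of $C$ whose fibres $A_i=E_i\times A_i'$ are pairwise related. If $P$ is algebraic, we put
\[
d=[F(P):\Q],\qquad h=\max\{2,h(j(E_1)),\dots,h(j(E_m))\},
\]
with the absolute logarithmic Weil height. The Faltings heights of the $A_i$ are $O(h)$.

For $\varphi\in\Hom(A_i,A_j)$ put $\|\varphi\|^2=\operatorname{Tr}(\varphi^\dagger\varphi)$, where $\dagger$ is the adjoint for the polarisations. The endomorphism estimate of Masser and W\"ustholz (\cite{MW}, see also~\cite{GR2}) bounds the discriminant of $\End(A_i\times A_j)$ polynomially in the degree and the Faltings height. By Minkowski's theorem, for some $\kappa=\kappa(g)$,
\begin{equation}\label{eq:MW}
\Hom(A_i,A_j)\otimes\Q\ \text{ is spanned by $4g^2$ maps of norm }\ll(dh)^\kappa .
\end{equation}

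The next lemma says that homomorphisms determine the period of one point from the period of a related point.

\begin{lemma}\label{lem:rigid}
Let $A$ and $B$ be related abelian varieties over an algebraically closed field of characteristic $0$. Only finitely many subspaces $W\subseteq H(B)$ satisfy
\begin{equation}\label{eq:rigid}
\begin{gathered}
\End(B)W\subseteq W,\qquad \Hom(A,B)\Fil(A)\subseteq W,\\
\Hom(B,A)W\subseteq\Fil(A),
\end{gathered}
\end{equation}
and $\Fil(B)$ is one of them.
\end{lemma}

\begin{proof}
Up to isogeny $B=B'\times B''$, where $B''$ has CM and $B'$ has no CM factor. Then $W=W'\oplus W''$ accordingly. A multiple of the identity of $B'$ is a sum of maps $B'\to A\to B'$. So the last two conditions force $W'=\Fil(B')$. The space $H(B'')$ is a sum of distinct eigenlines for a commutative subring of $\End(B'')$. So there are finitely many $W''$.
\end{proof}

We use the counting theorem of Habegger and Pila~\cite[Cor.~7.2]{HP}. Let $Z\subseteq\R^a\times\R^b$ be definable in $\R_{\rm an,exp}$ and let $\epsilon>0$. Suppose that the points of $Z$ whose first component is rational of height at most $M$ have more than $c(Z,\epsilon)M^\epsilon$ distinct second components. Then $Z$ contains a real analytic arc whose first component is semi-algebraic and whose second component is not constant.

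\begin{proposition}\label{prop:degree}
Let $m\geq m(g^2+1)$. Every related $m$-tuple is algebraic, and satisfies $d\ll_{m,\epsilon}h^\epsilon$ for all $\epsilon>0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ denote a system of $4g^2$ real $2g\times 2g$ matrices for each ordered pair $(i,j)$, including $i=j$. Let $Z$ be the definable set of $(\Gamma,z_1,\dots,z_m)$ satisfying two conditions. The $z_i\in\cF$ lie above distinct points of $C$. For all $i,j$, the conditions \eqref{eq:rigid}, written with the matrices of $\Gamma$ and with $U(z_i)$ in place of $\Fil(A)$, have finitely many solutions, one of which is $U(z_j)$.

We claim that $Z$ contains no analytic arc with $\Gamma$ semi-algebraic and $z$ not constant. Extend such an arc holomorphically to a disc. The field $\C(\Gamma)$ has transcendence degree at most $1$, and each $U(z_j)$ is algebraic over $\C(\Gamma,U(z_i))$. If one $z_i$ is constant, then all are, by \eqref{eq:s}. If none is constant, Proposition~\ref{prop:functional} with $k=g^2+1$ is contradicted. This proves the claim.

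By Lemma~\ref{lem:rigid}, a related tuple gives a point of $Z$, with $\Gamma$ the integer matrices of homomorphisms on Betti homology. A tuple which is not algebraic has uncountably many conjugates over $\Qb$. Infinitely many of them share one $\Gamma$. The fibre of $Z$ over this $\Gamma$ then contains an arc, against the claim.

An algebraic tuple has $d/[F:\Q]$ conjugates over $F$. At each conjugate, the parameters $t$ at the boundary satisfy $-\log|t|\ll dh$. So the flat basis and its dual have Hodge norms $O(dh)$. By \eqref{eq:MW} we can take $\Gamma$ with entries $(dh)^{O(1)}$. The counting theorem and the claim give $d\ll(dh)^\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{Isogenous elliptic curves near the cusp}\label{sec:cusp}

For a place $v$ of $\Qb$, we let $\Omega$ be the completion, $\C$ or $\C_p$. Its absolute value $|\cdot|$ extends the usual one on $\Q$. For an elliptic curve $E$, put $\lambda_v(E)=\log\max(1,|j(E)|)$.

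We recall three facts. Let $E,E'$ be isogenous elliptic curves without CM, with $j$-invariants in a number field of degree $d$. Let $N=N(E,E')$ be the degree of the cyclic isogeny between them. By~\cite[Th.~1.1]{Paz} and~\cite[Th.~1.4]{GR1},
\begin{gather}
|h(j(E))-h(j(E'))|\ll 1+\log N,\label{eq:paz}\\
N\ll d^2\,(1+h(j(E))+\log d)^2.\label{eq:GR}
\end{gather}
The exponent $2$ of the height in \eqref{eq:GR} will be essential.

Next let $E(\Omega)=\Omega^\times/q^\Z$, and let $k$ be the order of the intersection of the kernel with $\mu_N$. Then $E'(\Omega)=\Omega^\times/q'^{\Z}$ with $|q'|=|q|^{k^2/N}$. Taking $|q|$ minimal when $\Omega=\C$, we obtain
\begin{equation}\label{eq:tate}
\begin{aligned}
\lambda_v(E')&=k^2\lambda_v(E)/N&&\text{if $v$ is finite and }\lambda_v(E)>0,\\
\lambda_v(E')&\geq\lambda_v(E)/N-O(1)&&\text{for all }v.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:cusp}
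Fix $m\geq2$ and put $\theta=2^{-m-4}$. Consider a sequence of tuples $(E_1,\dots,E_m)$ of pairwise isogenous elliptic curves without CM. Suppose that the $j(E_i)$ lie in a number field $L$ of degree $d$, that their largest height $h$ tends to infinity, and that $d=h^{o(1)}$. For all but finitely many terms, there is a place $v$ satisfying one of the following.
\begin{enumerate}
\item[(a)] We have $\lambda_v(E_i)\geq h^\theta$ for at least $m/8$ indices $i$.
\item[(b)] We have $\lambda_v(E_i)>0$ for all $i$, and $v$ lies above a prime $p\geq h^{1/20}$ which divides no $N(E_i,E_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=1/20$ and assume that (b) fails. We shall find an auxiliary curve $E_0$ close to many of the $E_i$, and take a place which carries much of its height.

\emph{Step 1: trees.} The isogeny class is the restricted product of the Bruhat-Tits trees of the groups $\mathrm{PGL}_2(\Q_p)$. Give each edge of the $p$-th tree the length $\log p/\log h$. The sum of the distances in the trees is then $\log N(E,E')/\log h$.

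The Galois group of $L$ acts on each tree and fixes the $E_i$. Call $E$ \emph{rational} if it is fixed, that is, if $j(E)\in L$. The fixed vertices of each tree form a subtree. By \eqref{eq:paz} and \eqref{eq:GR}, two rational curves are at distance at most $2+o(1)$, and a rational curve $E$ satisfies
\begin{equation}\label{eq:upper}
h/2\leq h(j(E))\leq2h,\qquad\lambda_v(E)\leq2dh\ \text{ for all }v.
\end{equation}
As (b) fails, the finite places with $\lambda_v(E)>0$ lie above at most $2h^\eta$ primes. So each rational $E$ has a \emph{dominant place}. By this we mean an archimedean place with $\lambda_v(E)\geq h/4$, or a finite place with $\lambda_v(E)\geq h^{1-\eta}/8$.

In the $p$-th tree, choose a longest segment joining two of the $E_i$, and identify it with $[-w_p,w_p]$. Let $s_{i,p}$ be the projection of $E_i$ on this segment and $o_{i,p}$ its distance from it. Put $a_p=\max_io_{i,p}$. Maximality of the segment gives $|s_{i,p}|+o_{i,p}\leq w_p$. The curves $(w_p)_p$ and $(-w_p)_p$ are rational. Hence
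\begin{equation}\label{eq:w}
w:=\textstyle\sum_pw_p\leq1+o(1).
\end{equation}

\emph{Step 2: we have $\sum_pa_p\leq1/9$ for large $h$.} Put $n=h^{\sum a_p}=\prod p^{\alpha_p}$. In each tree, project on the segment an $E_i$ with $o_{i,p}=a_p$. This defines a rational curve $E_c$. If $\alpha_p>0$, three fixed paths with $\alpha_p$ edges leave $E_c$ in different directions. An element of $\mathrm{PGL}_2(\Z/p^{\alpha})$ is trivial if it fixes three points of the projective line which are distinct modulo $p$. So the curves $E$ with $N(E_c,E)=n$ are all rational. There are at least $n$ of them. We count those for which a given place $v$ is dominant.

Let $v$ be finite. At most $n/k$ of the curves have a given $k$ in \eqref{eq:tate}. Apply \eqref{eq:upper} to the curve with $k=n$. It shows that dominance forces $(n/k)^2\leq16dh^\eta$. This leaves $O(dh^\eta)$ curves.

Let $v$ be archimedean and $E_c=\C/\Lambda$. The curves are the $\C/\Lambda'$ with $\Lambda/\Lambda'$ cyclic of order $n$. If $e$ is a shortest vector of $\Lambda'$, then
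\[
\lambda_v(\C/\Lambda')=2\pi n\operatorname{covol}(\Lambda)/|e|^2+O(1).
\]
Let $f$ be a shortest vector of $\Lambda$ and apply \eqref{eq:upper} to $\Z f+n\Lambda$. It shows that dominance forces $|e|^2\ll d|f|^2$. There are $O(d)$ such $e\in\Lambda$. Each is $k$ times a primitive vector with $k\ll\sqrt d$, and is primitive in at most $k$ sublattices of index $n$. This leaves $O(d^{3/2})$ curves.

Summing over the places of $L$ gives $n\ll d^2h^{2\eta}+d^{5/2}$. Since $2\eta<1/9$, the claim follows.

\emph{Step 3: many curves near the midpoints.} Suppose that $\sum_p|s_{i,p}|\leq1/4$ for at least $m/2$ indices. These $E_i$ have mutual distances at most $1/2+2/9$. By \eqref{eq:tate}, a dominant place of one of them satisfies (a).

\emph{Step 4: the remaining case.} Put
\[
\sigma_p=w_p-a_p,\qquad y_{i,p}=\operatorname{sign}(s_{i,p})\min(|s_{i,p}|,\sigma_p).
\]
For at least $m/2$ indices we now have $\sum_p|y_{i,p}|\geq1/4-1/9>1/8$. In particular $\sum\sigma_p>1/8$. For signs $\epsilon_p$, let $E_0$ be the rational curve $(\epsilon_p\sigma_p)_p$. Its distance from $E_i$ is
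\[
\sum_p\big(\max(|s_{i,p}|,\sigma_p)+o_{i,p}-\epsilon_py_{i,p}\big)\leq w-\sum_p\epsilon_py_{i,p}.
\]
Group the primes into at most $2^m$ classes, so that for each $i$ the sign of $y_{i,p}$ is constant on each class. Choose one sign $\epsilon$ for each class, independently at random.

For each of our indices, some class contributes at least $2^{-m-3}=2\theta$ in absolute value to $\sum\epsilon_py_{i,p}$. With probability at least $1/4$, this contribution is positive and the sum of the others is non-negative. So for some choice of signs, at least $m/8$ of the $E_i$ are at distance at most $w-2\theta$ from $E_0$.

Let $v$ be a dominant place of $E_0$. If $v$ is archimedean, (a) follows from \eqref{eq:tate} and \eqref{eq:w}.

If $v$ is finite, consider the rational curve $E^*=(-\epsilon_pw_p)_p$. Its distance from $E_0$ is at least $w+1/8$. Let $k$ be as in \eqref{eq:tate} for $E_0\to E^*$. The curve $E_0/\mu_k$ lies between these two, so it is rational. Hence $k\lambda_v(E_0)\leq2dh$, and $k\leq16dh^\eta$. Also $\lambda_v(E^*)\geq(\log2)/d$, since it is positive and $j(E^*)\in L$. By \eqref{eq:tate},
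\[
\lambda_v(E_0)\geq h^{\,w+1/8-2\eta-o(1)}.
\]
As $2\eta<1/8$, one more application of \eqref{eq:tate} gives (a).
\end{proof}

\section{Counting in a small disc}\label{sec:disc}

Call $\sum a_nt^n\in F[[t]]$ \emph{admissible} if for some $c$ we have $|a_n|\leq c^{n+1}$ at all places, and $|a_n|\leq p^{cn/p}$ at the places above primes $p>c$. Such a series converges on a disc whose radius is independent of the place. Admissible series are stable under sums, products, derivatives, quotients, roots, composition and reversion, whenever the result lies in $F[[t]]$.

\begin{proposition}\label{prop:disc}
Let $u,w\in tF[[t]]$ be admissible and algebraically independent. For all $r,B\geq1$ and $\epsilon>0$ there is $K$ with the following property.

Let $v$ be any place and let $M\geq K$. Let $\Theta\subseteq\Omega^r\times\Omega^2$ be a Boolean combination of at most $B$ hypersurfaces of degree at most $B$, with finite fibres over $\Omega^r$. Then fewer than $K$ numbers $t\in\Omega$ with $|t|\leq M^{-\epsilon}$ satisfy $(\gamma,u(t),w(t))\in\Theta$ for some $\gamma\in\Z^r\cap[-M,M]^r$.
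\end{proposition}

\begin{proof}
If $u=at^k+\cdots$ with $a\neq0$, take $(u/a)^{1/k}$ as the parameter. After adjusting $\Theta$ and $\epsilon$, we may assume $u=t$. Suppose that the statement fails for $K=\nu$, for every $\nu$. We obtain data $v,M,\Theta$ and solutions $t_i$, all depending on $\nu$.

\emph{Step 1: two configurations.} We may assume that the number of solutions still tends to infinity and that one of the following holds for all $\nu$.
\begin{enumerate}
\item[(A)] For some $\rho\leq2M^{-\epsilon}$, we have $\rho/M\leq|t_i-t_j|\leq\rho$ for all $i\neq j$.
\item[(B)] For some $t_0$, we have $0<|t_{i+1}-t_0|\leq4|t_i-t_0|/M$ for all $i$.
\end{enumerate}
Indeed, fix $l$ and consider a set of diameter $\rho$. Either it contains $l$ points at mutual distances at least $\rho/M$, or a proportion $1/l$ of it lies in a disc of radius $\rho/M$. In the second case we repeat with this subset. After $l$ repetitions, take $t_0$ in the last subset, and $t_i$ in the $i$-th subset as far as possible from $t_0$.

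\emph{Step 2: an ultrafilter.} Call a set of pairs $(\nu,i)$ \emph{thin} if its fibres over the $\nu$ have bounded size. Choose an ultrafilter on the set of pairs which contains no thin set, and call its members \emph{large}. Let $\mathbf\Omega^*$ be the ultraproduct of the fields $\Omega$, and $\mathbf\Omega$ the subfield of elements which depend only on $\nu$.

The solutions define elements $\gamma,t,w$ over $\mathbf\Omega^*$. By the hypothesis on $\Theta$, the elements $t,w$ are algebraic over $\mathbf\Omega(\gamma)$. Number the coordinates of $\gamma$ so that $\gamma_1,\dots,\gamma_z$ is a transcendence basis over $\mathbf\Omega$.

Fix $D$ and put $n=\binom{D+z}{z}$. Let $\mu$ run over the $n$ monomials of degree at most $D$ in $\gamma_1,\dots,\gamma_z$. For arbitrarily large $\nu$, any large set contains $n$ solutions at which the matrix of values of the $\mu$ has determinant $\delta\neq0$. Otherwise we would get a relation over $\mathbf\Omega$. As $\delta$ is an integer, at any place
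\begin{equation}\label{eq:liouville}
|\delta|\geq M^{-nD}/n!.
\end{equation}
By Cramer's rule, each non-zero polynomial $f$ over $\mathbf\Omega$ satisfies
\begin{equation}\label{eq:gauss}
|f(\gamma_1,\dots,\gamma_z)|=\|f\|\,M^{O(1)}\quad\text{on a large set}.
\end{equation}
Here $\|f\|$ is the largest absolute value of a coefficient, and the exponent is bounded on both sides.

\emph{Step 3: case (B).} Take a non-trivial relation
\[
\textstyle\sum_af_a(\gamma_1,\dots,\gamma_z)(t-t_0)^a=0
\]
over $\mathbf\Omega$. Two of its non-zero terms have comparable absolute values on a large set. By \eqref{eq:gauss}, $|t-t_0|=b\,M^{O(1)}$ on a large set, where $b$ depends only on $\nu$. In case (B) such a set is thin. This is a contradiction.

\emph{Step 4: case (A), residues.} Let $\cO\subset\mathbf\Omega^*$ be the valuation ring of elements bounded by a fixed power of $1/\rho$. It contains $\gamma$, $t$ and $w$. Let $\mathbf k$ be the residue field of $\cO\cap\mathbf\Omega$, and denote residues by a bar. By \eqref{eq:gauss}, the elements $\bar\gamma_1,\dots,\bar\gamma_z$ are algebraically independent over $\mathbf k$. Passing to residue fields does not increase the transcendence degree. So $\bar t$ and $\bar w$ are algebraic over $\mathbf k(\bar\gamma_1,\dots,\bar\gamma_z)$.

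We claim that $\bar t,\bar w$ are algebraically independent over $\mathbf k$. Otherwise there is $Q$ over $\mathbf\Omega$ with $\|Q\|=1$ such that $f(t)=Q(t,w(t))$ is smaller than any given power of $\rho$ on a large set.

The series $w$ is transcendental. So for some $n_0$, the linear map sending $Q$ to the Taylor coefficients $f_0,\dots,f_{n_0}$ has a left inverse over $F$. The entries of this inverse are bounded uniformly at all places. Hence $\max_{k\leq n_0}|f_k|\gg1$. Now take $n_0+1$ solutions in the large set, with the same large $\nu$. The divided difference of $f$ at $k+1$ of them is $f_k+o(1)$, as the $t_i$ tend to $0$. By the separation in (A), it is also $o(1)$. This proves the claim.

After renumbering, $\bar\gamma_3,\dots,\bar\gamma_z,\bar t,\bar w$ is another transcendence basis. There is a non-zero $\bar\phi\in\mathbf k[\bar\gamma_3,\dots,\bar\gamma_z,\bar t,\bar w]$ such that $\bar\phi\bar\gamma_1$ and $\bar\phi\bar\gamma_2$ are integral over this ring. Lift $\bar\phi$ and the two integral equations to $\cO\cap\mathbf\Omega$.

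\emph{Step 5: case (A), the determinant.} Below, $c$ denotes constants independent of $D$, and $\nu$ is large in terms of $D$. On a large set we have $|\phi|\geq\rho^c$. Reducing by the two integral equations gives
\[
\phi^D\mu\equiv\sum_\omega\omega(\gamma)f_{\mu,\omega}(t)
\]
modulo the maximal ideal of $\cO$. The $\omega$ are monomials of degree at most $c$ in $\gamma_1,\gamma_2$ and at most $cD$ in $\gamma_3,\dots,\gamma_z$. So there are $l\leq cD^{z-2}$ of them. The $f_{\mu,\omega}$ are polynomials in $t$ and $w(t)$, bounded by $\rho^{-cD}$ on a disc of fixed radius.

Choose $n$ solutions with $\delta\neq0$ and $|\phi|\geq\rho^c$, at which the errors in these congruences are less than a sufficiently high power of $\rho$. By \eqref{eq:liouville}, the determinant of the values of the $\phi^D\mu$ is at least $\rho^{cnD}$ in absolute value.

Expand the $f_{\mu,\omega}$ in powers $(t-t_1)^k$ and apply the Cauchy-Binet formula. Each term involves $n$ distinct pairs $(\omega,k)$. So the sum of its exponents $k$ is at least $n^2/2l-n/2$. As $n\geq D^z/z!$ and $|t_i-t_1|\leq\rho$, the determinant is at most $\rho^{\,nD^2/c-cnD}$ in absolute value. For large $D$ the two bounds are incompatible.
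\end{proof}

\section{Related points near a cusp}\label{sec:local}

Fix a cusp $\xi$, which we may assume $F$-rational. Choose a formal parameter $t$ at $\xi$ such that the Tate parameter of $\cE$ is a power of $t$. By Eisenstein's theorem, rational functions on $C$ regular at $\xi$ are admissible series in $t$, integral at almost all places.

Fix a basis of the canonical extension of $H(\cA)$ near $\xi$. A basis of horizontal sections is given by the columns of
\[
Y(t)\exp(\sN\log t),\qquad Y\in\mathrm{GL}_{2g}(F[[t]]),\quad Y(0)=1,\quad\sN^2=0 .
\]
At almost all places, the recursion for the $n$-th coefficient of $Y$ introduces only the denominator $(n!)^3$. So $Y$ is admissible. In this basis the period is
\[
U(t)=\exp(-\sN\log t)\Psi(t),\qquad \Psi(t)=Y(t)^{-1}\Fil(t).
\]

The Hodge line of the Tate curve is spanned by $e_1+(\log t)e_2$, for a suitable horizontal basis $e_1,e_2$. So $\log t$, and hence $\Psi(t)$, is a fixed rational function of $U(t)$. By \eqref{eq:s}, the field $F(U(t))=F(\Psi(t))(\log t)$ has transcendence degree $s$. In particular $s$ does not depend on the embedding of $F$ in $\C$, and we take $m(k)$ valid for all embeddings.

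As $s-1\geq2$, two affine coordinates of $\Psi(t)$ centred at $\Psi(0)$ are algebraically independent. We call them $u,w\in tF[[t]]$. They are admissible.

At an archimedean place we take $\log t$ with imaginary part in $[0,2\pi)$. Above $p$ we take the branch with $\log p=0$. We let $K_0$ be the completed maximal unramified extension of $\Q_p$, and we normalise $\ord p=1$.

\begin{lemma}\label{lem:comparison}
There are $r_0,p_0,\kappa'>0$ with the following property. Let $P_1,\dots,P_m\in C(\Qb)$ lie in a $v$-adic disc around $\xi$, with parameters $t_i$. Assume that all $|t_i|\leq r_0$, or that $v\mid p>p_0$ and all $|t_i|\leq p^{-1/\sqrt p}$. Use the bases $Y(t_i)\exp(\sN\log t_i)$ of the $H(A_i)\otimes\Omega$.

Then for each $M\geq1$ there are matrices $\Gamma_1,\dots,\Gamma_{4g^2}$ over $\Omega$ such that every $\varphi\colon A_i\to A_j$ with $\|\varphi\|\leq M$ has matrix
\[
n_0^{-1}\textstyle\sum_ln_l\Gamma_l,\qquad\text{with integers }n_0,n_l\text{ of size }O((Mdh)^{\kappa'}).
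\]
If $v\mid p>p_0$, the $\Gamma_l$ have entries in $K_0$. All constants are independent of $v$ and $m$.
\end{lemma}

\begin{proof}
At an archimedean place, our basis differs from a flat Betti basis by a constant matrix. The Betti matrix of $\varphi$ is bounded as in the proof of Proposition~\ref{prop:degree}.

Let $v\mid p$, and let $R$ be the ring of integers of $K_0F_v$. For almost all $p$, the family extends to a semi-abelian scheme over $R[[t]]$. At the other places the same holds after rescaling $t$, since a small disc maps into one residue disc of a toroidal compactification.

By~\cite[Ch.~II--III]{FC}, over the punctured disc $\cA=\mathcal G/\Lambda$. Here $\mathcal G$ is an extension of an abelian scheme $\mathcal B$ by a split torus $\mathcal T$ over $R[[t]]$, and $\Lambda$ is a constant lattice. A homomorphism $\varphi$ between two fibres lifts to the fibres of $\mathcal G$ and preserves $\Lambda$. All the fibres of $\mathcal G$ have the same reduction $\overline{\mathcal G}$. So $\varphi$ gives an element
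\[
\bar\varphi\in\End(\overline{\mathcal G})\oplus\End(\Lambda)\subseteq\End(\overline{\mathcal B})\oplus\End(\overline{\mathcal T})\oplus\End(\Lambda).
\]
This group is free of rank at most $4g^2$.

We check that the matrix of $\varphi$ is a fixed linear function of $\bar\varphi$. There is a horizontal exact sequence
\[
0\to H(\mathcal G)\to H(\cA)\to\Lambda\otimes\cO\to0,
\]
where $\cO$ is the structure sheaf (\cite[III.9]{FC}, \cite{CI}). The first term is the Dieudonn\'e crystal of $\mathcal G[p^\infty]$. On the open disc it is horizontally isomorphic to the constant isocrystal of $\overline{\mathcal G}[p^\infty]$, compatibly with homomorphisms of fibres (\cite[Prop.~5.15]{RZ}).

Each element of $\Lambda$ lifts canonically to the pull-back to $\mathcal G$ of the universal vector extension of $\cA$. The lift lies above the zero section, so it is horizontal. The logarithms of these lifts split the sequence horizontally and functorially. We obtain a horizontal basis, polynomial in $\log t$, on which $\varphi$ acts linearly through $\bar\varphi$. It differs from $Y(t)\exp(\sN\log t)$ by a constant matrix over $R[1/p]$. This field is $K_0$ for large $p$.

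It remains to bound $\bar\varphi$. The eigenvalues of $\varphi^\dagger\varphi$ lie in $[0,M^2]$. So the component on $\overline{\mathcal B}$ has Rosati norm $O(M)$. The component on $\Lambda$ has norm $O(M)$ for the monodromy pairings at $t_i$ and $t_j$. These are positive definite and of the form $b^0+\ord(t)\,b^1$, for finitely many pairs of semi-definite forms $(b^0,b^1)$. As $1/d\leq\ord t_i\ll dh$, this component has entries $(Mdh)^{O(1)}$ in a fixed basis. The component on $\overline{\mathcal T}$ is dual to that of $\varphi^\dagger$ on $\Lambda$.

Thus all the $\bar\varphi$ have norm $(Mdh)^{O(1)}$ for one integral positive definite form. Choose a maximal independent family among them and let the $\Gamma_l$ be their matrices, completed by zeros. Cramer's rule for the Gram matrix gives the $n_l$.
\end{proof}

\begin{proposition}\label{prop:deep}
For each $\epsilon>0$ there is $K(\epsilon)$ with the following property. Let $P$ be an algebraic related tuple, of any length, with $h\geq\max(d,K(\epsilon))$. At any place, fewer than $K(\epsilon)$ of its points lie in the disc $|t|\leq h^{-\epsilon}$ around $\xi$.
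\end{proposition}

\begin{proof}
We may assume that $P_1$ lies in the disc. For $P_i$ in the disc, choose spanning sets of $\End(A_i)$, $\Hom(A_1,A_i)$ and $\Hom(A_i,A_1)$ as in \eqref{eq:MW}. By Lemma~\ref{lem:comparison}, their matrices are described by an integer vector $\gamma$ of bounded length, with entries at most $h^{\kappa''}$. The exponent $\kappa''$ depends only on the family.

For arbitrary $\gamma$, form the corresponding matrices and write \eqref{eq:rigid} with $U(t_1)$ in place of $\Fil(A)$. Let $\Theta$ be the set of $(\gamma,x,y)$ such that these conditions have finitely many solutions, and such that the rational functions defining $u,w$ take the values $x,y$ at one of them. By elimination of quantifiers, $\Theta$ is as in Proposition~\ref{prop:disc}, with $B$ bounded. By Lemma~\ref{lem:rigid}, the vector $\gamma$ of $P_i$ satisfies $(\gamma,u(t_i),w(t_i))\in\Theta$. Apply Proposition~\ref{prop:disc} with $M=h^{\kappa''}$.
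\end{proof}

A point which reduces to $\xi$ modulo a large prime need not be close to $\xi$, because the place may be highly ramified. In that case we use a derivation.

\begin{proposition}\label{prop:ramified}
There are $m_1$ and $b$ with the following property. Let $v\mid p>b$, and let $P$ be an algebraic related tuple in the residue disc of $\xi$, with $d\leq\sqrt p$. Suppose that the $E_i$ are pairwise non-isomorphic and are linked by isogenies of degree prime to $p$. Then fewer than $m_1$ of the points satisfy $\ord t_i<1/b$.
\end{proposition}

\begin{proof}
Put $m_1=g^2m(g^2+1)$. If no $b$ works, there is a sequence of such $m_1$-tuples with $p\to\infty$ and all $\ord t_i\to0$. Note that $\ord t_i\geq1/\sqrt p$. The field $L=K_0(P)$ is tamely ramified, so $L=K_0(\varpi)$ with $\varpi^e=p$ and $e<p$. Take non-principal ultraproducts $\mathbf K_0\subseteq\mathbf L$ of these fields.

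By Lemmas~\ref{lem:rigid} and~\ref{lem:comparison}, each $U(t_i)$ is algebraic over $\mathbf K_0(U(t_1))$. Hence
\begin{equation}\label{eq:trdeg}
\trdeg_{\mathbf K_0}\mathbf K_0(\Psi(t_1),\dots,\Psi(t_{m_1}))\leq g^2.
\end{equation}
Put $i,j$ in the same class if $\ord t_i/\ord t_j$ has a finite non-zero limit along the ultrafilter. The number $\ord u(t_i)$ is a fixed multiple of $\ord t_i$. For indices in different classes, the monomials in the $u(t_i)$ therefore have distinct valuations modulo the integers. So these $u(t_i)$ are algebraically independent over $\mathbf K_0$. By \eqref{eq:trdeg} there are at most $g^2$ classes. We keep $m(g^2+1)$ indices from one class, and renumber them from $1$.

Let $\cO\subset\mathbf L$ be the valuation ring of elements bounded by a fixed power of $1/|t_1|$. Let $\mathbf k$ be its residue field, which has characteristic $0$. The $t_i$ are units of $\cO$, and $p$ lies in its maximal ideal. The rings
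\[
\cO_L/p=\overline{\mathbb F}_p[\varpi]/(\varpi^e)
\]
carry the derivation $\varpi\,d/d\varpi$, which preserves every ideal. It induces a derivation $\partial$ of $\mathbf k$, which kills the residues of elements of $\mathbf K_0\cap\cO$. We note three properties, omitting the bars for residues.

First, $\partial f(t_i)=f'(t_i)\partial t_i$ for admissible $f$. Indeed, for every fixed $n$, truncating $f$ at order $n$ changes $f(t_i)$ by at most $|t_i|^{n/2}$.

Second, $\partial t_i\neq0$. Indeed, $\partial t_i/t_i$ is congruent modulo $\varpi$ to the integer $e\ord t_i$, which lies strictly between $0$ and $p$.

Third, the Tate parameters satisfy $q_i^a=q_j^{a'}$ for positive integers $a,a'$ prime to $p$. The logarithmic derivative is a homomorphism $L^\times\to\cO_L/p$. So $\partial t_i/t_i$ is a constant multiple of $\partial t_1/t_1$. Moreover, if $i\neq j$ and $|q_i|=|q_j|$, then $q_i/q_j$ is a root of unity other than $1$, of order prime to $p$. So $|q_i-q_j|=\max(|q_i|,|q_j|)$ for all $i\neq j$. The residues of the $j(E_i)$ are therefore distinct.

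The $P_i$ thus give distinct non-constant points of $C(\mathbf k)$. Seidenberg's theorem~\cite{Sei} says that a finitely generated differential field of characteristic $0$ embeds in the meromorphic functions on a disc. Apply it to a subfield of $\mathbf k$ containing $F$, the coordinates of the $P_i$, the $t_i$ and the $Y(t_i)$. We also include the finitely many constants needed to express that the $\Psi(t_i)$ have transcendence degree at most $g^2$, as follows from \eqref{eq:trdeg}.

On a smaller disc we obtain distinct non-constant maps $P_i$ to $C(\C)$. By the first property, $Y(t_i)\exp(\sN\log t_i)$ is horizontal along $P_i$. So the period of $P_i$ is a constant transform of $\exp(-\sN\log t_i)\Psi(t_i)$. By the third property, each $\log t_i$ is an affine function of $\log t_1$. The periods thus have transcendence degree at most $g^2+1$. This contradicts Proposition~\ref{prop:functional}.
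\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $n_C$ be the number of cusps. Take $m_1$ and $b$ from Proposition~\ref{prop:ramified}. Put $\epsilon=1/(20b)$, and take $K=K(\epsilon)$ from Proposition~\ref{prop:deep}. We choose these to be valid for all cusps. Fix
\[
m>\max\{m(g^2+1),\ 8n_C(K+m_1)\}.
\]

Suppose that $C$ has arbitrarily large sets of pairwise related points. In such a set, each $E_i$ either has CM or lies in one of at most $g$ isogeny classes. The map $j$ has bounded fibres. So there are infinitely many related $m$-tuples whose $E_i$ are pairwise non-isomorphic, and either all have CM or are pairwise isogenous without CM.

By Proposition~\ref{prop:degree} and Northcott's theorem, these tuples are algebraic, and along a sequence of them $h\to\infty$ and $d=h^{o(1)}$. A singular modulus of discriminant $\Delta$ has height $O(|\Delta|^{1/2})$. By Siegel's theorem its degree is $\gg|\Delta|^{1/4}$. So $h\ll d^2$ in the CM case, which therefore occurs only finitely often.

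We now apply Proposition~\ref{prop:cusp}.

In case (a), at least $m/8$ of the points satisfy $|j|\geq\exp(h^\theta)$ at one place. For large $h$, each lies in the disc $|t|\leq h^{-\epsilon}$ around some cusp. More than $K$ lie around the same cusp. This contradicts Proposition~\ref{prop:deep}.

In case (b), the prime $p\geq h^{1/20}$ is large and $d\leq\sqrt p$. Each point reduces to a cusp, and more than $K+m_1$ reduce to the same one. By Proposition~\ref{prop:ramified}, more than $K$ of these satisfy
\[
|t_i|\leq p^{-1/b}\leq h^{-\epsilon}.
\]
This again contradicts Proposition~\ref{prop:deep}, and Theorem~\ref{thm:main} is proved.\qed

\section{Relation to earlier work}\label{sec:earlier}

For a curve in $\Ag$ and a single isogeny class, finiteness is due to Orr~\cite{Orr}. For subvarieties of any dimension it is due to Richard and Yafaev, in~\cite{RY3} for generalised Hecke orbits and in~\cite{RY2} for hybrid orbits. Richard~\cite{Ri} treats the universal abelian variety. These results concern one orbit at a time. Scanlon's automatic uniformity~\cite{Sc} lets the subvariety move in a family, but keeps the orbit fixed.

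Bounds independent of the orbit were obtained by Freitag and Scanlon~\cite{FS}, in response to a question of Mazur, for isogeny classes of transcendental points in $Y(1)^n$. Their method differentiates the points. Proposition~\ref{prop:functional} is a statement of the same kind. The main content of Theorem~\ref{thm:main} is the case of algebraic points.

The argument of \S\ref{sec:degree} is the Pila-Zannier strategy, in the form given by Habegger and Pila~\cite{HP}. The comparison in \S\ref{sec:cusp} between places near the cusps and an isogeny estimate is inspired by the use of Runge's method by Bilu and Parent~\cite{BiP}. Proposition~\ref{prop:disc} rests on the determinant method of Bombieri and Pila~\cite{BP} and its $p$-adic form due to Heath-Brown~\cite{HB}.

The idea of reading $v$-adic periods near a fixed fibre through the reductions of homomorphisms comes from the $G$-function method of Andr\'e~\cite{An2}. It was developed by Daw and Orr~\cite{DO}, and by Papas~\cite{Pa} in his proof of the Zilber-Pink conjecture for curves in $Y(1)^3$. Those works bound the height of one point on a curve, whereas our tuples vary in $C^m$. The comparison of a highly ramified field with a field of power series, used in Proposition~\ref{prop:ramified}, goes back to Krasner and Deligne~\cite{De2}.

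\section{Analogy with the uniform Mordell-Lang conjecture}\label{sec:ML}

In the analogy of~\cite{RY1}, a hybrid orbit corresponds to a subgroup of finite rank. A curve of genus at least $2$ meets a subgroup of rank $r$ of its Jacobian in at most $c^{r+1}$ points, by Dimitrov, Gao and Habegger~\cite{DGH} and K\"uhne~\cite{Ku}. Our bound $c(C)(r+1)^g$ is the counterpart of this. Their constant depends only on the genus, while ours depends on the curve.

Conjecture~\ref{conj:uniform} is not proved here for subvarieties of higher dimension, nor for all curves. The elliptic factor is needed above all in \S\ref{sec:cusp}. There the auxiliary curve $E_0$ need not belong to a point of our tuple, and we use that the height of \emph{every} elliptic curve measures its proximity to the cusp. This has no analogue in $\Ag$ for $g\geq2$. The hypothesis $s\geq3$ provides the two independent series in \S\ref{sec:local}. Finally, it is only on a curve that points with large $j$-invariant must be close to one another.

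\end{document}
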